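\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Mbft}{\tilde{\mathbf{M}}}
\newcommand{\bbft}{\tilde{\mathbf{b}}}
\newcommand{\Pibf}{\boldsymbol{\Pi}}
\newcommand{\Pibft}{\tilde{\boldsymbol{\Pi}}}

\title{A short proof of parameter identifiability for deep ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether the outputs of a neural network determine its weights and biases matters both to those who want to interpret a model and to those who want to keep it secret. For deep fully-connected ReLU networks, Bona-Pellissier, Bachoc and Malgouyres gave four conditions under which two networks that agree on a set of inputs differ only by permutation and positive rescaling of their hidden neurons.

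We give a short, self-contained proof of their theorem. We move the input of a layer along a line on which only one neuron varies. The output is then locally a single ReLU, which reveals both the hyperplane of the neuron and its orientation. The argument needs only three of the conditions for one network, and only the fourth for the other.
\end{abstract}

\section{Introduction}

A neural network is stored as a list of parameters, but it is usually observed through its outputs. How much of the former can be read from the latter? The answer decides whether the hidden features of a model have an intrinsic meaning, and whether access to its predictions discloses its weights.

We consider fully-connected ReLU networks with $K\ge2$ layers, and write $f_{\Mbf,\bbf}$ for the function defined by the weights $\Mbf$ and the biases $\bbf$. This function is unchanged if we reorder the neurons of a hidden layer, or if we multiply the incoming parameters of a hidden neuron by $\lambda>0$ and divide its outgoing weights by $\lambda$. Parameters related by these operations are called \emph{equivalent}. Bona-Pellissier, Bachoc and Malgouyres \cite[Theorem~7]{BBM} proved a converse: two networks of the same architecture that agree on a set $\Omega$, and that both satisfy certain conditions $\Pbf$, have equivalent parameters.

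Our contribution is a much shorter proof of this result (Theorem~\ref{thm:main}). The main effort in \cite{BBM} goes into comparing Jacobian matrices near generic points of the hyperplane of a neuron. We replace this analysis by an exact formula in one variable, valid at \emph{every} observed point of the hyperplane (Lemma~\ref{lem:kink}). We also run the induction without modifying either network, so that the conditions $\Pbf$ never have to be transferred from one parameterization to another. No result of \cite{BBM}, or of the other works cited, is used.

Section~\ref{sec:related} reviews earlier work and the ideas we take from it. Section~\ref{sec:nn} fixes the notation. Section~\ref{sec:main} states the conditions and the theorem, and compares the two proofs. Section~\ref{sec:sketch} outlines our argument, which is given in full in Appendices~\ref{app:thm} and~\ref{app:lem}.

\section{Related work}\label{sec:related}

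\subsection{Identifiability}

For the activation $\tanh$, identifiability goes back to \cite{Sussmann} for shallow networks and to \cite{Fefferman} for deep ones. The symmetries of shallow ReLU networks are classified in \cite{Petzka,Ramakrishnan}, and local identifiability of deep ReLU networks from finitely many inputs is studied in \cite{Stock,BMB}.

Global results for deep ReLU networks rely on the set where the function is not differentiable. As observed in \cite{Phuong,Rolnick}, the neurons of the first hidden layer switch along whole hyperplanes, whereas deeper neurons typically switch along bent ones. The authors of \cite{BBM} turn this observation into the conditions $\Pbf$ and identify the layers one at a time, starting from the input. Their article is the closest to ours, and we keep this overall plan.

More recently, \cite{Grillo} uses weighted polyhedral complexes to find an open set of identifiable parameters in every architecture whose input and hidden widths are at least two, and \cite{Gegenfurtner} describes the generic fibers of three-layer bottleneck networks. These statements differ from the theorem of \cite{BBM}, of which we know no proof other than the original one.

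\subsection{Recovery algorithms}

Other works reconstruct a network from queries \cite{Rolnick,Carlini,Canales}. Once the hyperplane of a neuron has been found, they must decide on which side the neuron is active. For layers whose width does not increase, Carlini, Jagielski and Mironov \cite[Section~4.2]{Carlini} do so by changing the pre-activation of this neuron alone and checking in which direction the output stays constant. This test is called \emph{Freeze} in \cite{Canales}, and our treatment of signs is an infinitesimal version of it. The same perturbation appears in \cite[Appendix~B.4]{BBM}, where it serves only to identify the output layer. Our observation is that, under the conditions $\Pbf$, it also detects the hyperplanes, with no genericity requirement on the point at which it is applied.

\section{Neural networks}\label{sec:nn}

The definitions in this section are those of \cite{BBM}.

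\subsection{Parameterization}

The layers are numbered from $K\ge 2$ (input) down to $0$ (output), and layer $k$ has width $n_k\ge1$. A parameterization $(\Mbf,\bbf)$ consists of matrices $M^k\in\RR^{n_k\times n_{k+1}}$ and vectors $b^k\in\RR^{n_k}$ for $0\le k\le K-1$. With $\sigma(t)=\max(t,0)$ acting coordinatewise, set
\[
h_0(x)=M^0x+b^0,\qquad h_k(x)=\sigma(M^kx+b^k)\quad(1\le k\le K-1).
\]
The parts of the network before and after layer $k$ are
\[
f_k=h_k\circ\dots\circ h_{K-1},\qquad g_k=h_0\circ\dots\circ h_{k-1},
\]
where $f_K$ and $g_0$ are identity maps. Thus $g_{k+1}=g_k\circ h_k$, and the network computes $f_{\Mbf,\bbf}=g_k\circ f_k$ for every $k$.

Given $\Omega\subset\RR^{n_K}$, let $\Omega_k=f_k(\Omega)$ and let $U_k$ be the interior of $\Omega_k$ in $\RR^{n_k}$. To neuron $i$ of a hidden layer $k$ we attach the set
\[
H_i^k=\{x\in\RR^{n_{k+1}} : (M^kx+b^k)_i=0\}.
\]
It is a hyperplane when row $i$ of $M^k$ is nonzero (hyperplanes are always affine). We write $e_i$ for the standard basis vectors, and mark with a tilde all objects attached to a second parameterization $(\Mbft,\bbft)$.

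\subsection{Piecewise linear structure}

A closed polyhedron is a finite intersection of closed half-spaces; in particular it is closed and convex. A list $\Pibf=(\Pi_1,\dots,\Pi_{K-1})$ is \emph{admissible} for $(\Mbf,\bbf)$ if each $\Pi_k$ is a finite cover of $\RR^{n_k}$ by closed polyhedra with nonempty interior, on each of which $g_k$ is affine. For $D\in\Pi_k$ we write
\[
g_k(y)=V^k(D)\,y+c^k(D)\qquad(y\in D).
\]

\subsection{Equivalent parameterizations}

Call a square matrix $Q$ a \emph{scaled permutation} if $Qe_i=\lambda_ie_{\varphi(i)}$ for some permutation $\varphi$ and some numbers $\lambda_i>0$. Such a matrix is invertible and satisfies $\sigma(Qz)=Q\sigma(z)$.

\begin{df}\label{df:equiv}
We write $(\Mbf,\bbf)\sim(\Mbft,\bbft)$ if there are scaled permutations $Q_k\in\RR^{n_k\times n_k}$, with $Q_0=\Id$ and $Q_K=\Id$, such that for $0\le k\le K-1$,
\begin{equation}\label{eq:equiv}
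\tilde M^kQ_{k+1}=Q_kM^k,\qquad \tilde b^k=Q_kb^k.
\end{equation}
\end{df}

This is \cite[Definition~3]{BBM}, where $Q_k$ is written $P_{\varphi_k}\Diag(\lambda^k)$.

\section{Main result}\label{sec:main}

\subsection{Conditions}

\begin{df}[{\cite[Definition~5]{BBM}}]\label{df:P}
Let $\Pibf$ be admissible for $(\Mbf,\bbf)$. The conditions $\Pbf$ on $(\Mbf,\bbf,\Omega,\Pibf)$ are the following, each required for all $1\le k\le K-1$.
\begin{itemize}
\item[$\Pbf.a)$] The rows of $M^k$ are linearly independent.
\item[$\Pbf.b)$] Each $H_i^k$, $1\le i\le n_k$, meets $U_{k+1}$.
\item[$\Pbf.c)$] If $D\in\Pi_k$ contains a point $y\in\Omega_k$ with $y_i=0$, then $V^k(D)e_i\ne0$.
\item[$\Pbf.d)$] If a hyperplane $H$ meets $U_{k+1}$, then some point of $H\cap U_{k+1}$ lies in none of the boundaries $\partial h_k^{-1}(D)$, $D\in\Pi_k$.
\end{itemize}
\end{df}

In \cite{BBM}, condition $\Pbf.d)$ is written for all hyperplanes, although it cannot hold for one that misses $U_{k+1}$. Restricting it as above can only weaken the hypothesis, so our theorem covers both readings.

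\subsection{Main theorems}

\subsubsection{Identifiability}

\begin{thm}\label{thm:main}
Let $(\Mbf,\bbf)$ and $(\Mbft,\bbft)$ have the same depth $K\ge2$ and the same widths, let $\Pibf$ and $\Pibft$ be admissible lists for them, and let $\Omega$ be any subset of $\RR^{n_K}$. Assume that
\begin{itemize}
\item[(i)] $(\Mbf,\bbf,\Omega,\Pibf)$ satisfies $\Pbf.a)$, $\Pbf.b)$ and $\Pbf.c)$;
\item[(ii)] $(\Mbft,\bbft,\Omega,\Pibft)$ satisfies $\Pbf.d)$.
\end{itemize}
If $f_{\Mbf,\bbf}=f_{\Mbft,\bbft}$ on $\Omega$, then $(\Mbf,\bbf)\sim(\Mbft,\bbft)$.
\end{thm}

The main theorem of \cite{BBM} is the case where all four conditions are assumed for both networks.

\subsubsection{Risk minimization}

The statistical consequence drawn in \cite[Corollary~8]{BBM} holds under the same reduced hypotheses. Let $X$ be a random input whose support contains $\Omega$, and let $L\ge0$ be a measurable loss such that $L(y,y')=0$ implies $y=y'$.

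\begin{coro}\label{cor:risk}
Under (i) and (ii), if $\mathbb E\,L\big(f_{\Mbft,\bbft}(X),f_{\Mbf,\bbf}(X)\big)=0$, then $(\Mbf,\bbf)\sim(\Mbft,\bbft)$.
\end{coro}

\subsection{Comparison with the existing proof}

Three parts of the proof in \cite[Appendices A--C]{BBM}, which account for most of its length, are no longer needed.

\begin{itemize}
\item \emph{Detecting the hyperplanes.} In \cite{BBM}, non-differentiability is proved at generic points of $H_i^k$, and a closure is then taken. There are two cases, according to whether the point is interior to some $h_k^{-1}(D)$. The second requires covering the boundaries of these sets by hyperplanes, a connectedness lemma that assigns a polyhedron to each side of $H_i^k$, and a comparison of Jacobians. All of this is replaced by the few lines that prove Lemma~\ref{lem:kink}.

\item \emph{Orienting the hyperplanes.} In \cite{BBM}, a new point is chosen, generic for the subdivisions of both networks, and their Jacobians are compared on a half-ball. Here the orientation is read from the formula of Lemma~\ref{lem:kink}.

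\item \emph{Normalizing and truncating.} In \cite{BBM}, both networks are first normalized, which requires proving that admissibility and the four conditions are preserved by equivalence. The conditions are checked again for a truncated and permuted network in the induction step. Here each lemma concerns one network and is applied to it as given.
\end{itemize}

Two short arguments are retained from \cite{BBM}. Lemma~\ref{lem:flat} is a streamlined form of the inclusion $\mathcal H\subset\{H_i\}$ in their Appendix~C, and the output layer is handled as in their case $K=2$.

\section{Sketch of proof of Theorem~\ref{thm:main}}\label{sec:sketch}

The proof rests on the following identity, which is clear coordinate by coordinate:
\begin{equation}\label{eq:key}
\sigma(z+te_i)=\sigma(z)+\sigma(t)\,e_i\qquad\text{whenever } z_i=0,\ t\in\RR.
\end{equation}
It holds even if other coordinates of $z$ vanish, which is why we do not need generic points. Under $\Pbf.a)$ the matrix $M^k$ is onto, so there is a direction $u$ with $M^ku=e_i$, along which \eqref{eq:key} applies.

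In the next two lemmas, $(\Mbf,\bbf)$ is any parameterization, $\Pibf$ is admissible for it, and $1\le k\le K-1$.

\begin{lem}\label{lem:kink}
Assume $\Pbf.c)$. Let $x\in H_i^k\cap\Omega_{k+1}$ and let $M^ku=e_i$. There are $\varepsilon>0$ and a vector $v\ne0$ such that
\[
g_{k+1}(x+tu)=g_{k+1}(x)+\sigma(t)\,v\qquad\text{for } |t|\le\varepsilon.
\]
In particular, $g_{k+1}$ is not differentiable at $x$.
\end{lem}

\begin{lem}\label{lem:flat}
Assume $\Pbf.d)$. If a hyperplane $H$ meets $U_{k+1}$, and $g_{k+1}$ is differentiable at no point of $H\cap U_{k+1}$, then $H=H_j^k$ for some $j$.
\end{lem}

We match the layers starting from the input. By Lemma~\ref{lem:kink} for the first network and Lemma~\ref{lem:flat} for the second, each hyperplane of the current layer of the first network is also a hyperplane of the second. As the widths agree, this pairs off the neurons. Paired neurons have the same orientation, since otherwise \eqref{eq:key} would make the second network constant along $x+tu$ for $t\ge0$, where the first has slope $v\neq0$. The output layer is affine and is identified directly.

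\section{Conclusion}

The identifiability theorem of \cite{BBM} follows from varying one neuron at a time. This proof also separates the roles of the conditions: $\Pbf.a)$--$\Pbf.c)$ make the neurons of one network visible, while $\Pbf.d)$ prevents the other network from imitating them with deeper neurons. The method depends on the full row rank of the weight matrices, so layers of increasing width call for other tools, such as those of \cite{Rolnick,Grillo}.

\appendix

\section{Main theorem}\label{app:thm}

This appendix uses Lemmas~\ref{lem:kink} and~\ref{lem:flat}, which are proved in Appendix~\ref{app:lem}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q_K=\Id$, so that $\tilde f_K=Q_Kf_K$. For $k=K-1,\dots,1$ in turn, we construct a scaled permutation $Q_k$ satisfying \eqref{eq:equiv} and $\tilde f_k=Q_kf_k$. We then check \eqref{eq:equiv} for $k=0$ with $Q_0=\Id$.

Suppose that $Q=Q_{k+1}$ has been constructed. Since $\tilde f_{k+1}=Qf_{k+1}$, with $Q$ invertible, and since $g_{k+1}\circ f_{k+1}=\tilde g_{k+1}\circ\tilde f_{k+1}$ on $\Omega$, we have
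\begin{equation}\label{eq:tails}
\tilde U_{k+1}=QU_{k+1}\qquad\text{and}\qquad g_{k+1}(x)=\tilde g_{k+1}(Qx)\quad\text{for } x\in\Omega_{k+1}.
\end{equation}

\medskip\noindent\textbf{Hyperplanes ($k\ge1$).}
By $\Pbf.a)$ and $\Pbf.b)$, the sets $H_i^k$ are $n_k$ distinct hyperplanes, each meeting $U_{k+1}$. By $\Pbf.a)$ and Lemma~\ref{lem:kink}, $g_{k+1}$ is differentiable at no point of $H_i^k\cap U_{k+1}$. As $U_{k+1}$ is open, \eqref{eq:tails} shows that $\tilde g_{k+1}$ is differentiable at no point of $QH_i^k\cap\tilde U_{k+1}$. Lemma~\ref{lem:flat}, applied to the second network, gives $QH_i^k=\tilde H^k_{\varphi(i)}$ for some index $\varphi(i)$. The map $\varphi$ is injective, hence a permutation of $\{1,\dots,n_k\}$.

Two real affine functions whose zero set is the same hyperplane are proportional. So there are $\lambda_i\ne0$ with
\[
(\tilde M^kQx+\tilde b^k)_{\varphi(i)}=\lambda_i\,(M^kx+b^k)_i\qquad\text{for all } x\in\RR^{n_{k+1}}.
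\]
This is \eqref{eq:equiv} for the matrix $Q_k$ defined by $Q_ke_i=\lambda_ie_{\varphi(i)}$.

\medskip\noindent\textbf{Signs ($k\ge1$).}
Fix $i$, a point $x\in H_i^k\cap U_{k+1}$, and $u$ with $M^ku=e_i$. Then $Qx\in\tilde H^k_{\varphi(i)}$ and $\tilde M^kQu=\lambda_ie_{\varphi(i)}$, so \eqref{eq:key} gives
\[
\tilde h_k\big(Q(x+tu)\big)=\tilde h_k(Qx)+\sigma(\lambda_it)\,e_{\varphi(i)}.
\]
If $\lambda_i<0$, this is constant for $t\ge0$. Applying $\tilde g_k$ and using \eqref{eq:tails}, we get $g_{k+1}(x+tu)=g_{k+1}(x)$ for all small $t>0$, contrary to Lemma~\ref{lem:kink}. Hence every $\lambda_i$ is positive and $Q_k$ is a scaled permutation. It commutes with $\sigma$, so
\[
\tilde f_k=\sigma(\tilde M^kQf_{k+1}+\tilde b^k)=\sigma\big(Q_k(M^kf_{k+1}+b^k)\big)=Q_kf_k,
\]
which completes the induction step.

\medskip\noindent\textbf{Output layer ($k=0$).}
Here \eqref{eq:tails} says that the affine map $y\mapsto(\tilde M^0Q_1-M^0)y+\tilde b^0-b^0$ vanishes on $\Omega_1$. For each $i$, take $x\in H_i^1\cap U_2$ and $u$ with $M^1u=e_i$. For small $t>0$, the set $\Omega_1$ contains both $h_1(x)$ and $h_1(x+tu)$, which differ by $te_i$ according to \eqref{eq:key}. Therefore $(\tilde M^0Q_1-M^0)e_i=0$. Thus $\tilde M^0Q_1=M^0$, and then $\tilde b^0=b^0$.
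\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
The closed set on which $f_{\Mbf,\bbf}=f_{\Mbft,\bbft}$ contains $X$ almost surely. It therefore contains the support of $X$, hence $\Omega$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:kink} and~\ref{lem:flat}}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:kink}]
Let $y=h_k(x)$, so that $y\in\Omega_k$ and $y_i=0$. Since $\Pi_k$ is a finite cover, some $D\in\Pi_k$ contains $y+e_i/p$ for infinitely many integers $p\ge1$. Being closed and convex, $D$ contains a segment $[y,y+\varepsilon e_i]$ with $\varepsilon>0$. By $\Pbf.c)$, the vector $v=V^k(D)e_i$ is nonzero. For $|t|\le\varepsilon$, identity \eqref{eq:key} now gives
\[
g_{k+1}(x+tu)=g_k\big(y+\sigma(t)e_i\big)=g_k(y)+\sigma(t)\,v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Take $x\in H\cap U_{k+1}$ as in $\Pbf.d)$, and $D\in\Pi_k$ containing $h_k(x)$. The point $x$ lies in $h_k^{-1}(D)$ but not on its boundary, so some open ball $B$ around $x$ lies in $U_{k+1}\cap h_k^{-1}(D)$. For $w\in B$,
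\[
g_{k+1}(w)=V^k(D)\,\sigma(M^kw+b^k)+c^k(D).
\]
Zero rows of $M^k$ contribute constants, so this function is differentiable outside the hyperplanes $H_j^k$ given by the nonzero rows. These hyperplanes must therefore cover $H\cap B$. A nonempty open subset of the affine space $H$ is not covered by finitely many proper affine subspaces of $H$. Hence one of these hyperplanes contains $H$, and so equals $H$.
\end{proof}

\end{document}
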